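\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{An Elementary Construction of Global Weak Solutions\\
to a Degenerate Chemotaxis System\\ with Indirect Signal Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mimura's theorems on global existence and the energy inequality for a degenerate
chemotaxis system with two signals are given a short proof without optimal transport.
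The equation for the cell density is replaced by an ordinary differential equation on a
grid, while time stays continuous and the two signal equations are solved exactly.
Picard iteration yields the approximate solutions, and the Lyapunov functional of the
original system decreases along them. A single passage to the limit gives both a weak
solution and its energy inequality.
\end{abstract}

\noindent
{\sc keywords}: chemotaxis; degenerate diffusion; global existence; Lyapunov functional;
finite volume approximation

\noindent
Mathematics Subject Classification: 35K65, 35K40, 35Q92, 35B33.

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
\partial_t u&=\Delta u^m-\nabla\cdot(u\nabla v),\\
\varepsilon_1\partial_t v&=\kappa_1\Delta v-\gamma_1v+w,\\
\varepsilon_2\partial_t w&=\kappa_2\Delta w-\gamma_2w+u
\end{aligned}
\right.
\qquad\text{in }\R^d\times(0,\infty),
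\end{equation}
with $\varepsilon_i,\kappa_i>0$, $\gamma_i\ge0$, $d\ge5$ and $m\ge m_c:=2-\frac4d$.
The initial data are always non-negative and satisfy
\begin{equation}\label{data}
u_0\in L^1\cap L^m,\quad |x|^2u_0\in L^1,\quad v_0\in H^2,\quad w_0\in L^2,
\quad M:=\|u_0\|_1>0.
\end{equation}
Function spaces and integrals are taken over $\R^d$ unless otherwise indicated, and
$\|\cdot\|_q$ is the norm of $L^q$. We write $Q_T:=\R^d\times(0,T)$,
$A_i:=\gamma_i-\kappa_i\Delta$ and $S_i(t):=e^{-tA_i/\varepsilon_i}$.

We have two aims:
\begin{itemize}
\item[1.] to prove the existence theorems of Mimura \cite{mim} from linear theory and
standard inequalities, without using an existence result for any nonlinear diffusion
equation,
\item[2.] to obtain the energy inequality from the same approximation, with no further
construction.
\end{itemize}

We first recall what is known. For $m=1$ and $d=4$, Fujie-Senba \cite{fs1,fs2} found a
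Lyapunov functional and the mass threshold $(8\pi)^2$ in bounded domains, and
Hosono-Lauren\c cot \cite{hl1} proved global existence below this threshold in $\R^4$.
The degenerate case was treated in \cite{mim} by coupling three minimizing movement
schemes, one of them in the Wasserstein space. That proof constructs the minimizers,
derives their Euler-Lagrange equations, improves their integrability by iteration, and
establishes a time-discrete Lyapunov inequality. The energy inequality then requires a
second family of approximations, the De Giorgi interpolants. Recently,
Hosono-Lauren\c cot \cite{hl2} combined the same scheme with flow interchange and discrete
maximal regularity, referring to \cite{mim} for the details of convergence. For bounded
$u_0$ and smoother $v_0,w_0$, they obtain bounded solutions in a wider range of $m$ and $d$.
Boundedness is not addressed here.

The steps just listed become unnecessary if one discretizes space instead of time, and
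does so for $u$ only. On a grid, the mass controls every $L^q$ norm, so the approximate
solutions are global. Since the signal equations are unchanged, so are the Lyapunov
functional and the critical mass. Moreover, $(v,w)$ is a fixed affine function of $u$,
so its convergence, regularity and initial values require no separate argument.

Several ingredients come from earlier work. Finite volume schemes that dissipate a free
energy are well established, see Carrillo-Chertock-Huang \cite{cch}; for a convergence
proof in one dimension with $C^2$ potentials, see \cite{bcms}. Our flux adapts the
hydrostatic reconstruction of Audusse et al.\ \cite{abbkp}, which
Natalini-Ribot-Twarogowska \cite{nrt} used for the numerical study of a hyperbolic
chemotaxis model. It may also be viewed as a nonlinear Metropolis rule. The Lyapunov
functional is that of \cite{fs1,mim}. Its lower bound follows \cite[Section 4]{mim} and
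\cite[Section 2.2]{hl2}, and the idea of the $L^2$ estimate is from
\cite[Section 5]{mim}. Everything we need from these works is proved below.

The notion of solution is the following, where $\mathcal W_2$ denotes the quadratic
Wasserstein distance between densities of mass $M$.

\begin{defn}[time-global weak solutions]\label{def}
Non-negative functions $(u,v,w)$ form a \textbf{time-global weak solution} of \eqref{P}
if the following hold for every $T>0$.
\begin{itemize}
\item[\rm(i)] $u\in L^\infty(0,T;L^1\cap L^m)$, $v\in L^\infty(0,T;H^1)$,
$w\in L^\infty(0,T;L^2)$, $\|u(t)\|_1=M$ for all $t\in[0,T]$, and
$\sup_{t\in[0,T]}\int|x|^2u(t)\,dx<\infty$.
\item[\rm(ii)] $u\in L^2(0,T;L^2)$, $u^m\in L^1(0,T;W^{1,\frac d{d-1}})$,
$v\in L^2(0,T;H^3)$, and $w-S_2(\cdot)w_0\in L^2(0,T;H^2)$.
\item[\rm(iii)] $\mathcal W_2(u(t),u_0)+\|v(t)-v_0\|_{H^1}+\|w(t)-w_0\|_2\to0$ as
$t\downarrow0$.
\item[\rm(iv)] The last two equations of \eqref{P} hold almost everywhere, and
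\[
\int_0^\infty\!\!\int\bigl[u\,\partial_t\varphi-(\nabla u^m-u\nabla v)\cdot\nabla\varphi\bigr]
\,dxdt=0\quad\text{for all }\varphi\in C_c^\infty(\R^d\times(0,\infty)).
\]
\end{itemize}
\end{defn}

The technical hypothesis (1.3) of \cite{mim} is equivalent to
\begin{equation}\label{tech}
m\ge\frac{3d}{2(d+1)},
\end{equation}
which follows from $m\ge m_c$ when $d\ge6$. We prove Theorems 1.2--1.4 of \cite{mim},
which read as follows.

\begin{thm}[sub-critical exponent]\label{sub}
Let $m>m_c$ satisfy \eqref{tech}. Then \eqref{P} has a time-global weak solution for all
data \eqref{data}.
\end{thm}

\begin{thm}[critical exponent]\label{crit}
Let $m=m_c$ and $d\ge6$. Then \eqref{P} has a time-global weak solution for all data
\eqref{data} with $M<M_*$, where
\begin{equation}\label{mass}
M_*:=\left(\frac{2d}{d-4}\frac{\kappa_1\kappa_2}{C_*^2}\right)^{\frac d4},\qquad
C_*^2:=\sup_{0\ne f\in L^1\cap L^{m_c}}
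\frac{\int f(-\Delta)^{-2}f\,dx}{\|f\|_1^{4/d}\|f\|_{m_c}^{m_c}}.
\end{equation}
\end{thm}

\begin{thm}[energy inequality]\label{energy}
Set
\begin{align*}
\cL(u,v,w)&:=\frac{\|u\|_m^m}{m-1}-\int uv\,dx+\frac{\kappa_1\kappa_2}2\|\Delta v\|_2^2
+\frac{\gamma_1\kappa_2+\gamma_2\kappa_1}2\|\nabla v\|_2^2\\
&\qquad+\frac{\gamma_1\gamma_2}2\|v\|_2^2
+\frac{\varepsilon_2}{2\varepsilon_1}\|\kappa_1\Delta v-\gamma_1v+w\|_2^2,\\
\cD(z)&:=(\varepsilon_1\kappa_2+\varepsilon_2\kappa_1)\|\nabla z\|_2^2
+(\varepsilon_1\gamma_2+\varepsilon_2\gamma_1)\|z\|_2^2 .
\end{align*}
For every $T\ge0$, the solutions constructed in Theorems \ref{sub} and \ref{crit} satisfy
\[
\cL(u(T),v(T),w(T))+\int_0^T\!\!\int\frac{|\nabla u^m-u\nabla v|^2}{u}\,dxdt
+\int_0^T\cD(\partial_tv)\,dt\le\cL(u_0,v_0,w_0).
\]
Here $\partial_tv=(\kappa_1\Delta v-\gamma_1v+w)/\varepsilon_1$, and $0/0$ is read as $0$.
\end{thm}

\begin{rem}
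We have made two necessary corrections to the statements printed in \cite{mim}.

(a) The last condition in (ii) appears there as $w\in L^2(0,T;H^2)$. If $w_0\in H^1$, the
two conditions are equivalent, since then $S_2(\cdot)w_0\in L^2(0,T;H^2)$. If
$w_0\notin H^1$, no solution can satisfy the printed one. Indeed, together with
$u\in L^2(Q_T)$ it gives $\partial_tw\in L^2(Q_T)$, hence $w\in C([0,T];H^1)$ and
$w_0\in H^1$. Thus we obtain the printed conclusion whenever it can hold.

(b) The exponent of $\|f\|_1$ printed in \cite[(1.5)]{mim} vanishes at $m=m_c$, which would
make $C_*$ infinite. The exponent $4/d$ in \eqref{mass} is the one used in
\cite[Section 4]{mim}.
\end{rem}

The approximate solutions are built in Section 2. Section 3 shows that they dissipate
$\cL$, and Section 4 bounds $\cL$ from below. Section 5 contains the estimates that are
independent of the grid, and Section 6 the passage to the limit. The existence theorems
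follow in Section 7 and the energy inequality in Section 8.

\section{Space-discretized approximate solutions}

We use the $L^2$ theory of the heat equation \cite[Chapters 1 and 3]{lm} in the following
form. For $k\in\{0,1,2\}$, $z_0\in H^k$ and $g\in L^2(0,T;H^{k-1})$, the problem
$\varepsilon_i\partial_tz+A_iz=g$, $z(0)=z_0$ has a unique solution in
\[
Z_k:=L^2(0,T;H^{k+1})\cap H^1(0,T;H^{k-1})\hookrightarrow C([0,T];H^k).
\]
It depends continuously on $(z_0,g)$ and is given by Duhamel's formula, so it is
non-negative if $z_0$ and $g$ are. Also,
$\frac d{dt}\|z\|_2^2=2\langle\partial_tz,z\rangle$ for every $z\in Z_0$.

Consequently, for any $u\in L^2(Q_T)$, the last two equations of \eqref{P} with the data
$(v_0,w_0)$ have a unique solution such that
\begin{equation}\label{lin}
v\in Z_2,\qquad w\in Z_0,\qquad w-S_2(\cdot)w_0\in Z_1 .
\end{equation}
We call $(v,w)$ the \textbf{signals generated by $u$}. The map
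$u\mapsto(v,w)\in Z_2\times Z_0$ is affine and continuous, hence weakly continuous.

Fix $h\in(0,1]$. Let $X_h$ be the closed subspace of $L^1$ consisting of the functions that
are constant on each cube $h(n+[0,1)^d)$, $n\in\mathbb Z^d$. It embeds continuously in
every $L^q$, $1\le q\le\infty$. Let $\Pi$ be the operator of averaging over these cubes, and put
\[
\tau_jf:=f(\cdot+he_j),\qquad D_jf:=\frac{\tau_jf-f}h,\qquad
D_j^*f:=\frac{\tau_j^{-1}f-f}h\qquad(j=1,\dots,d).
\]
Since $\Pi$ is a contraction on $L^q$ and commutes with $D_j$,
\begin{equation}\label{DPi}
\|D_j\Pi v\|_q\le\|\partial_jv\|_q\le C\|v\|_{H^2}\qquad
\text{for }2\le q\le\tfrac{2d}{d-2}.
\end{equation}

To define the flux, write $a_+:=\max\{a,0\}$ and set
\[
p(a):=\frac m{m-1}a_+^{m-1},\qquad P(z):=\Bigl(\frac{m-1}mz_+\Bigr)^{\frac m{m-1}},\qquad
\Phi(a,s):=P\bigl(p(a)-s_+\bigr).
\]
The derivative $P'$ is continuous, non-negative and non-decreasing, and
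\begin{equation}\label{Pp}
P(p(a))=a^m,\qquad P'(p(a))=a\qquad(a\ge0).
\end{equation}
Our approximation of \eqref{P} is
\begin{equation}\label{scheme}
\left\{
\begin{aligned}
&\partial_tu=-\sum_{j=1}^dD_j^*J_j,\qquad u(0)=\Pi u_0,\\
&J_j:=\frac{\Phi(\tau_ju,s_j)-\Phi(u,-s_j)}h,\qquad s_j:=hD_j\Pi v,
\end{aligned}
\right.
\end{equation}
where $(v,w)$ are the signals generated by $u$. In words, density passes from a cube to a
neighbouring cube at the rate $u^m/h^2$ if the mean of $v$ is at least as large there, and
at a reduced rate otherwise. For every $\phi\in L^\infty$, a solution satisfies
\begin{equation}\label{weak}
\int\phi\,\partial_tu\,dx=-\sum_j\int J_jD_j\phi\,dx.
\end{equation}

\begin{prop}\label{approx}
Problem \eqref{scheme} has a solution $u\in C^1([0,\infty);X_h)$ with $u\ge0$ and
$\|u(t)\|_1=M$. With $U_j:=\max\{u,\tau_ju\}$, its flux has the two representations
\begin{alignat}{2}
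J_j&=\lambda_jD_j\bigl(p(u)-\Pi v\bigr),&\qquad&0\le\lambda_j\le U_j,\label{flux1}\\
J_j&=D_ju^m-\beta_jD_j\Pi v,&&
P'\bigl(p(\min\{u,\tau_ju\})-|s_j|\bigr)\le\beta_j\le U_j.\label{flux2}
\end{alignat}
\end{prop}

These are the grid versions of the two sides of $u\nabla(p(u)-v)=\nabla u^m-u\nabla v$.
Once they are proved, the formula defining $J_j$ will not be needed again.

\begin{proof}
We treat local existence, global existence and the flux in turn.

\step{(i) local existence.}
The function $\Phi$ is continuous, non-negative, and zero for $a\le0$. For $a>0$,
\eqref{Pp} gives $0\le\partial_a\Phi\le ap'(a)=ma^{m-1}$, and $\Phi(a,\cdot)$ has Lipschitz
constant at most $a$. Hence
\[
\|\Phi(f,s)-\Phi(\tilde f,\tilde s)\|_1\le
m\bigl(\|f\|_\infty+\|\tilde f\|_\infty\bigr)^{m-1}\|f-\tilde f\|_1
+\|\tilde f\|_1\|s-\tilde s\|_\infty .
\]
Since $\|\Pi v\|_\infty\le h^{-d/2}\|v\|_2$, the map
$(u,v,w)\mapsto(-\sum_jD_j^*J_j,\,w/\varepsilon_1,\,u/\varepsilon_2)$ from
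$X_h\times L^2\times L^2$ to itself is Lipschitz on bounded sets. Picard iteration in
Duhamel's formula for the semigroup $(I,S_1(t),S_2(t))$ therefore gives a continuous
solution, which can be continued as long as its norm stays bounded
\cite[Chapter 6, Theorem 1.4]{pazy}. By its equation, $u$ is $C^1$ with values in $X_h$.

\step{(ii) non-negativity and global existence.}
On a cube where $u\le0$, all outgoing rates vanish, so $\partial_tu\ge0$ there. Hence $u$
remains non-negative. Taking $\phi=1$ in \eqref{weak} gives $\|u(t)\|_1=M$, and so
$\|u(t)\|_2\le h^{-d/2}M$. By Duhamel's formula, $\|w(t)\|_2$ and $\|v(t)\|_2$ are bounded
on bounded time intervals. Thus the solution is global.

\step{(iii) the flux.}
Write $a=u$, $b=\tau_ju$ and $s=s_j$. Replacing $(a,b,s)$ by $(b,a,-s)$ only changes the
sign of $J_j$, so we may assume $s\ge0$. Then
\[
hJ_j=P(p(b)-s)-P(p(a))=b^m-a^m-s\int_0^1P'(p(b)-\vartheta s)\,d\vartheta .
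\]
The mean value theorem applied to the middle expression gives \eqref{flux1}, and the last
expression gives \eqref{flux2}. The bounds on $\lambda_j$ and $\beta_j$ follow from
\eqref{Pp} and the monotonicity of $P'$.
\end{proof}

By \eqref{flux1}, $J_j=0$ wherever $U_j=0$. We may therefore define
$\xi=(\xi_1,\dots,\xi_d)$ by
\begin{equation}\label{xi}
J_j=\sqrt{U_j}\,\xi_j,\qquad\xi_j=0\ \text{ on }\{U_j=0\}.
\end{equation}
We shall often use that $\|\beta_j\|_q\le\|U_j\|_q\le2\|u\|_q$.

\section{Lyapunov functional for approximate solutions}

\begin{prop}\label{lyap}
For every $T>0$, the solution of \eqref{scheme} satisfies
\begin{equation}\label{EI}
\cL(u(T),v(T),w(T))+\int_0^T\bigl(\|\xi\|_2^2+\cD(\partial_tv)\bigr)dt
\le\cL(\Pi u_0,v_0,w_0).
\end{equation}
\end{prop}

\begin{proof}
Take $\phi=p(u)-\Pi v$ in \eqref{weak}. We have $J_jD_j\phi\ge\xi_j^2$ by \eqref{flux1},
and $\int\Pi v\,\partial_tu\,dx=\int v\,\partial_tu\,dx$ because $\partial_tu\in X_h$.
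Therefore
\begin{equation}\label{E1}
\frac d{dt}\left(\frac{\|u\|_m^m}{m-1}-\int uv\,dx\right)+\|\xi\|_2^2
\le-\int u\,\partial_tv\,dx .
\end{equation}
By \eqref{lin}, $\varepsilon_1\partial_tv=w-A_1v\in Z_0$. Eliminating $w$ from the signal
equations gives
\[
\varepsilon_1\varepsilon_2\partial_t^2v+(\varepsilon_1A_2+\varepsilon_2A_1)\partial_tv
+A_2A_1v=u\qquad\text{in }L^2(0,T;H^{-1}).
\]
We pair this with $\partial_tv\in L^2(0,T;H^1)$ and find
\begin{equation}\label{E2}
\frac d{dt}\left(\frac{\varepsilon_1\varepsilon_2}2\|\partial_tv\|_2^2
+\frac12\int A_1v\,A_2v\,dx\right)+\cD(\partial_tv)=\int u\,\partial_tv\,dx .
\end{equation}
The quantities differentiated in \eqref{E1} and \eqref{E2} add up to $\cL(u,v,w)$. Adding
the two relations and integrating in time proves \eqref{EI}.
\end{proof}

\section{Lower bounds of $\cL$}

From now on, the hypotheses of Theorem \ref{sub} or of Theorem \ref{crit} are in force.
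In both cases \eqref{tech} holds.

\begin{prop}[coercivity]\label{coer}
There are $\alpha,C>0$ such that
\[
\cL(u,v,w)\ge\alpha\bigl(\|u\|_m^m+\|\Delta v\|_2^2+\|w-A_1v\|_2^2\bigr)-C
\]
whenever $0\le u\in L^1\cap L^m$, $\|u\|_1=M$, $v\in H^2$ and $w\in L^2$.
\end{prop}

\begin{proof}
For $f\in L^1\cap L^{m_c}$, the Hardy-Littlewood-Sobolev and H\"older inequalities give
\[
\int f(-\Delta)^{-2}f\,dx=\|(-\Delta)^{-1}f\|_2^2\le C\|f\|_{\frac{2d}{d+4}}^2
\le C\|f\|_1^{4/d}\|f\|_{m_c}^{m_c}.
\]
Thus $C_*$ is finite, and
\begin{equation}\label{uv}
\int fv\,dx\le\|(-\Delta)^{-1}f\|_2\|\Delta v\|_2
\le C_*\|f\|_1^{2/d}\|f\|_{m_c}^{m_c/2}\|\Delta v\|_2 .
\end{equation}
For $0<\kappa<\kappa_1\kappa_2$, Young's inequality now yields
\[
\cL(u,v,w)\ge\frac{\|u\|_m^m}{m-1}-\frac{C_*^2M^{4/d}}{2\kappa}\|u\|_{m_c}^{m_c}
+\frac{\kappa_1\kappa_2-\kappa}2\|\Delta v\|_2^2
+\frac{\varepsilon_2}{2\varepsilon_1}\|w-A_1v\|_2^2 .
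\]
If $m=m_c$, the condition $M<M_*$ says that $C_*^2M^{4/d}/(2\kappa_1\kappa_2)<1/(m-1)$, and
we take $\kappa$ close to $\kappa_1\kappa_2$. If $m>m_c$, we fix any $\kappa$ and use
$u^{m_c}\le\eta u^m+C_\eta u$ with $\eta>0$ small.
\end{proof}

\section{Uniform bounds}

In the rest of the paper, $C$ may depend on $T$, the parameters and the data, but not on
$h$. We write $\langle x\rangle:=\sqrt{1+|x|^2}$.

\begin{prop}[uniform bounds]\label{bounds}
For $t,t'\in[0,T]$, $y\in\R^d$ and $\phi\in C_c^\infty(\R^d)$, the solution of
\eqref{scheme} satisfies
\begin{gather}
\|u(t)\|_m+\|v(t)\|_{H^2}+\|\xi\|_{L^2(Q_T)}\le C,\label{B1}\\
\|u\|_{L^2(Q_T)}\le C,\label{B2}\\
\|u(\cdot+y,\cdot)-u\|_{L^m(Q_T)}^m\le C|y|,\label{B3}\\
\Bigl|\int\bigl(u(t)-u(t')\bigr)\phi\,dx\Bigr|\le C\|\nabla\phi\|_\infty|t-t'|^{1/2},
\label{B4}\\
\Bigl(\int\langle x\rangle^2u(t)\,dx\Bigr)^{1/2}
\le\Bigl(\int\langle x\rangle^2u_0\,dx\Bigr)^{1/2}+C(h+\sqrt t\,).\label{B5}
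\end{gather}
\end{prop}

The proof uses the grid forms of two familiar inequalities.

\begin{lem}\label{grid}
For $0\le f\in X_h$ and $y\in\R^d$,
\[
\|f\|_{\frac d{d-2}}\le C\sum_j\|D_jf\|_{\frac d{d-1}},\qquad
\|f(\cdot+y)-f\|_1\le|y|\sum_j\|D_jf\|_1 .
\]
\end{lem}

\begin{proof}
Let $g(x):=\int_{[0,1]^d}f(x+hz)\,dz$. Then $\partial_jg(x)$ is the mean of $D_jf(x+hz)$
over the face $\{z_j=0\}$ of $[0,1]^d$, so $\|\partial_jg\|_q\le\|D_jf\|_q$ for all $q$. As $x$
ranges over a cube of the grid, $x+hz$ lies in the same cube for a proportion $2^{-d}$ of
the pairs $(x,z)$, so $f\le2^d\,\Pi g$. The first claim thus follows from the Sobolev
inequality for $g$. For $0\le s\le h$ we have $\|f(\cdot\pm se_j)-f\|_1=s\|D_jf\|_1$, and
the triangle inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}]
We prove the estimates in the order stated.

\step{(i) energy bounds.}
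The right-hand side of \eqref{EI} is at most $C$, since $\|\Pi u_0\|_m\le\|u_0\|_m$ and
$u_0,v_0\ge0$. Proposition \ref{coer} then bounds $\|u(t)\|_m$, $\|\Delta v(t)\|_2$,
$\|\partial_tv(t)\|_2$ and $\|\xi\|_{L^2(Q_T)}$. In particular
$\|v(t)\|_2\le\|v_0\|_2+Ct$, and \eqref{B1} follows.

\step{(ii) the $L^2$ bound.}
By \eqref{flux2} and \eqref{xi}, $D_ju^m=\sqrt{U_j}\,\xi_j+\beta_jD_j\Pi v$. H\"older's
inequality, \eqref{DPi} and \eqref{B1} give
\begin{equation}\label{grad}
\|D_ju^m\|_1\le C\bigl(\|\xi\|_2+\|u\|_2\bigr),\qquad
\|D_ju^m\|_{\frac d{d-1}}\le C\bigl(\|u\|_{\frac d{d-2}}^{1/2}\|\xi\|_2+\|u\|_2\bigr).
\end{equation}
Put $r:=\frac{md}{d-2}$ and $N:=1+\|u(t)\|_r$, which is finite because $u(t)\in X_h$. The
assumption $m\ge m_c$ means that $r\ge2$. Since $u$ is bounded in $L^1\cap L^m$,
interpolation yields
\[
\|u\|_q\le CN^{\theta(q)},\qquad\theta(q):=\frac d2\Bigl(1-\frac mq\Bigr)_+\le1
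\qquad(1\le q\le r).
\]
Let $\theta_1:=\theta(\frac d{d-2})$ and $\theta_2:=\theta(2)$. Lemma \ref{grid} with
$f=u^m$ and \eqref{grad} imply $N^m\le C(N^{\theta_1/2}\|\xi\|_2+N)$. As $m>1$, Young's
inequality absorbs the last term up to a constant. Hence
\begin{equation}\label{N}
N^{2m-\theta_1}\le C\bigl(1+\|\xi\|_2^2\bigr),\qquad\|u\|_2\le CN^{\theta_2}.
\end{equation}
This proves \eqref{B2} provided that $2\theta_2\le2m-\theta_1$. If $\theta_1=0$, this
inequality holds because $\theta_2\le1$. If $\theta_1>0$, then $m<\frac d{d-2}<2$ and
$2m-\theta_1-2\theta_2=(d+1)m-\frac{3d}2$, which is non-negative by \eqref{tech}.

\step{(iii) translations in space.}
We have $|a-b|^m\le|a^m-b^m|$ for $a,b\ge0$. So \eqref{B3} follows from Lemma \ref{grid}
with $f=u^m$, the first bound in \eqref{grad}, \eqref{B1} and \eqref{B2}.

\step{(iv) continuity in time and the second moment.}
For $\phi\in L^\infty$, \eqref{weak} and \eqref{xi} give
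\[
\Bigl|\frac d{dt}\int u\phi\,dx\Bigr|
\le\|\xi\|_2\Bigl(\sum_j\int U_j|D_j\phi|^2dx\Bigr)^{1/2},
\]
which implies \eqref{B4}. Now take $\phi=\psi^2$, where $\psi:=\min\{\langle x\rangle,R\}$
and $R\ge1$. Since $\psi$ is $1$-Lipschitz and $\psi\ge1\ge h$, we have
$|D_j\psi^2|\le\psi+\tau_j\psi\le3\min\{\psi,\tau_j\psi\}$. Thus
$\int U_j|D_j\psi^2|^2dx\le18\int u\psi^2dx$, and
\[
\frac d{dt}\Bigl(\int u\psi^2dx\Bigr)^{1/2}\le C\|\xi\|_2 .
\]
Initially, $\int\psi^2\,\Pi u_0\,dx\le\int(\langle x\rangle+h\sqrt d)^2u_0\,dx$.
Integrating in time and letting $R\to\infty$, we obtain \eqref{B5}.
\end{proof}

\section{Convergence}

We now attach the subscript $h$ to the approximate solutions and to the quantities derived
from them.

\begin{prop}\label{conv}
There are a sequence $h\to0$, a function $u\ge0$ and a vector field $\xi$ such that, for
all $t\ge0$ and $T>0$,
\begin{gather}
u_h(t)\rightharpoonup u(t)\ \text{ in }L^m,\qquad
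(u_h,\xi_h)\rightharpoonup(u,\xi)\ \text{ in }L^2(Q_T),\label{C1}\\
(v_h,w_h)\rightharpoonup(v,w)\ \text{ in }Z_2\times Z_0,\label{C2}
\end{gather}
where $(v,w)$ are the signals generated by $u$. Moreover, on each cylinder
$K=\{|x|<R\}\times(0,T)$,
\begin{equation}\label{C3}
J_h\rightharpoonup\sqrt u\,\xi=\nabla u^m-u\nabla v\quad\text{in }L^1(K).
\end{equation}
\end{prop}

\begin{proof}
Subsequences are chosen diagonally, so that they serve for all $T$ and $R$.

\step{(i) weak convergence.}
By \eqref{B1} and \eqref{B4}, the Arzel\`a-Ascoli theorem applies to
$t\mapsto\int u_h(t)\phi\,dx$ for each $\phi\in C_c^\infty(\R^d)$. Letting $\phi$ range
over a countable set that is dense in $L^{m/(m-1)}$, we obtain the first limit in
\eqref{C1}. The second follows from \eqref{B1} and \eqref{B2}. The weak continuity of
$u\mapsto(v,w)$ then gives \eqref{C2}.

\step{(ii) strong convergence.}
Let $\rho_\delta$ be a standard mollifier in $x$. By \eqref{B3},
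$\|u_h-\rho_\delta*u_h\|_{L^m(Q_T)}\le C\delta^{1/m}$. For fixed $\delta$, \eqref{C1} shows
that $\rho_\delta*u_h\to\rho_\delta*u$ pointwise and boundedly. Hence
\[
\limsup_{h\to0}\|u_h-u\|_{L^m(K)}\le C\delta^{1/m}+\|\rho_\delta*u-u\|_{L^m(Q_T)}
\to0\qquad(\delta\to0).
\]
So $u_h\to u$ in $L^m(K)$, and also $\tau_ju_h\to u$ in $L^m(K)$ by \eqref{B3}. In addition,
$\|s_{h,j}(t)\|_2\le Ch$ by \eqref{DPi}. Passing to a subsequence, we may assume that
$(u_h,\tau_ju_h,s_{h,j})\to(u,u,0)$ almost everywhere.

\step{(iii) the flux.}
By (ii), $\sqrt{U_{h,j}}\to\sqrt u$ in $L^2(K)$. Therefore
$J_{h,j}=\sqrt{U_{h,j}}\,\xi_{h,j}\rightharpoonup\sqrt u\,\xi_j$ in $L^1(K)$.

We compute the same limit from \eqref{flux2}. Since $u_h^m\to u^m$ in $L^1(K)$, we have
$D_ju_h^m\to\partial_ju^m$ as distributions. Both bounds for $\beta_{h,j}$ in \eqref{flux2}
tend to $u$ almost everywhere, and $\beta_{h,j}$ is bounded in $L^2(Q_T)$. By Vitali's
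theorem, $\beta_{h,j}\to u$ in $L^{2d/(d+2)}(K)$. The other factor $D_j\Pi v_h$ is bounded
in the dual space $L^{2d/(d-2)}(K)$ by \eqref{DPi}. Its weak limit is $\partial_jv$, by
\eqref{C2} and the Poincar\'e inequality $\|\Pi v_h-v_h\|_2\le Ch\|\nabla v_h\|_2$.
Thus $J_{h,j}\to\partial_ju^m-u\,\partial_jv$ as distributions, and \eqref{C3} follows.
\end{proof}

\section{Proof of Theorems \ref{sub} and \ref{crit}}

We check Definition \ref{def} for the limit $(u,v,w)$ of Proposition \ref{conv}. The pair
$(v,w)$ is generated by a non-negative function $u\in L^2(Q_T)$, so it is non-negative and
satisfies \eqref{lin}. Since $S_2(t)w_0$ is smooth for $t>0$, this contains every requirement
on $v$ and $w$, including their equations and initial values.

By \eqref{B5},
\begin{equation}\label{tail}
\int_{|x|>R}u_h(t)\,dx\le CR^{-2}\qquad(0\le t\le T).
\end{equation}
Together with \eqref{C1}, this gives $\|u(t)\|_1=M$ for all $t$. The $L^m$ bound and the
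estimates \eqref{B4} and \eqref{B5}, the latter with $h=0$, pass to $u$, and $u(0)=u_0$.
This proves (i). It also shows that, as $t\downarrow0$, $u(t)\to u_0$ narrowly and
$\limsup\int|x|^2u(t)\,dx\le\int|x|^2u_0\,dx$. These two properties characterize
convergence in $\mathcal W_2$ \cite[Definition 6.8 and Theorem 6.9]{vil}, so (iii) holds.

Next, $\nabla u^m=\sqrt u\,\xi+u\nabla v$ by \eqref{C3}. Using H\"older's inequality as in
\eqref{grad}, and $\|u\|_{d/(d-2)}\le M+\|u\|_2$, we get
\[
\|\nabla u^m\|_1+\|\nabla u^m\|_{\frac d{d-1}}\le C\bigl(1+\|u\|_2+\|\xi\|_2^2\bigr)
\in L^1(0,T).
\]
Since $u^m\in L^\infty(0,T;L^1)$ and $W^{1,1}\hookrightarrow L^{d/(d-1)}$, we obtain (ii).

Finally, for $\varphi\in C_c^\infty(\R^d\times(0,\infty))$, \eqref{weak} gives
\[
\int_0^\infty\!\!\int\Bigl[u_h\partial_t\varphi-\sum_jJ_{h,j}D_j\varphi\Bigr]dxdt=0 .
\]
Here $D_j\varphi\to\partial_j\varphi$ uniformly, with supports in a fixed compact set. By
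\eqref{C1} and \eqref{C3}, the limit of this identity is the one in (iv). \qed

\section{Proof of Theorem \ref{energy}}

Fix $T>0$ and let $h\to0$ in \eqref{EI}. The right-hand side tends to $\cL(u_0,v_0,w_0)$,
because $\Pi u_0\to u_0$ in $L^1\cap L^m\subset L^{2d/(d+4)}$ and $v_0\in L^{2d/(d-4)}$.

By \eqref{C1} and \eqref{C2}, $(u_h,v_h,w_h)(T)$ converges weakly to $(u,v,w)(T)$ in
$L^m\times H^2\times L^2$, and $(\xi_h,\partial_tv_h)$ converges weakly to
$(\xi,\partial_tv)$ in $L^2(Q_T)\times L^2(0,T;H^1)$. Except for $-\int uv\,dx$, each term
on the left of \eqref{EI} is convex and continuous on these spaces, hence weakly lower
semicontinuous. The remaining term converges:
\[
\int u_h(T)v_h(T)\,dx\to\int u(T)v(T)\,dx .
\]
Indeed, $\frac m{m-1}\le\frac{2d-4}{d-4}<\frac{2d}{d-4}$, so $v_h(T)\to v(T)$ strongly in
$L^{m/(m-1)}(\{|x|<R\})$ by the Rellich-Kondrachov theorem. Thus the integrals over
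$\{|x|<R\}$ converge. The integrals over $\{|x|>R\}$ lie between $0$ and $CR^{-4/d}$, by
\eqref{tail} and \eqref{uv} with $f=u_h(T)\mathbf 1_{\{|x|>R\}}$, and the same holds for the
limit. We conclude that
\[
\cL(u(T),v(T),w(T))+\int_0^T\bigl(\|\xi\|_2^2+\cD(\partial_tv)\bigr)dt\le\cL(u_0,v_0,w_0).
\]
By \eqref{C3}, $|\nabla u^m-u\nabla v|^2/u\le|\xi|^2$ almost everywhere, and the theorem
follows. \qed

\end{document}
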